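# Ground state and all-temperature polarization of umklapp-coupled field-induced spin-density waves in quasi-one-dimensional organic conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Umklapp scattering couples two magnetic-field-induced spin-density waves in the Bechgaard salts. They may be sinusoidal, with a quantized and possibly negative Hall conductivity, or helicoidal, with none. The known criterion for this choice comes from a Landau expansion at $T_c$. We minimize the full mean-field free energy of the two waves. In terms of their detuning $D$ and umklapp coupling $\kappa$, they are helicoidal at all temperatures if $D\le\sqrt2\,\kappa$ and sinusoidal at all temperatures if $D\ge2\kappa$. Both constants are optimal. At $T=0$ we solve the problem completely and find one first-order transition, at a value $D_*$ with $1.442\kappa<D_*<2\kappa$. The Landau criterion $D>\sqrt2\,\kappa$ thus always overestimates the range of the Hall plateau, which can be lost on cooling. The helicoidal ground state has a quantized transverse magnetoelectric coefficient.

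---

A magnetic field of a few tesla drives the Bechgaard salts (TMTSF)₂X through a cascade of field-induced spin-density-wave (FISDW) phases. In the quantized nesting model [1], each phase carries an integer $N$, which fixes its wave vector and its Hall conductivity $\sigma_{xy}=-2Ne^2/h$ per layer [2,3]. A few plateaus have the opposite sign to the rest [4]. Zanchi and Montambaux traced these reversals to the band structure [5]. Dupuis and Yakovenko [6,7] traced them to umklapp scattering, which makes the waves $N$ and $-N$ appear together, as Lebed' had noticed [8]. They also found that the pair is sinusoidal or helicoidal, and that only the sinusoidal pair has a quantum Hall effect (QHE). Their criterion for the polarization holds as $T\to T_c$. Later work [9,10] obtained the zero-temperature energy of the sinusoidal state, but the range of stability quoted in Ref. [9] is still the Landau one.

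In this Letter, we determine the polarization without expanding in the order parameters. This is necessary because Hall quantization is a property of the ground state. We prove sharp bounds valid at every temperature, find the ground state for all couplings, and show that the phase boundary moves as the temperature is lowered. We also find a magnetoelectric effect that survives at $T=0$, in addition to the kinetic effect of Ref. [6].

We use the model of Ref. [6], with $\hbar=k_B=1$. The chains are a distance $\ell$ apart, the dispersion is $v_F(|k_x|-k_F)+t_\perp(k_y\ell)$, and the field $H$ is along $z$. The forward and umklapp amplitudes obey $g_2>g_3>0$. A phase $N\neq0$ contains the wave vectors $\mathbf Q_{\pm N}=(2k_F\pm NeH\ell,\pm Q_y)$.

The mean-field Hamiltonian splits into two sectors $\alpha=\pm$. Sector $\alpha$ contains the spin-up electrons near $\alpha k_F$ and the spin-down electrons near $-\alpha k_F$, coupled by potentials $\tilde\Delta_{\pm N,\alpha}$. The quadratic Landau coefficients are [6]

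$$A_{\pm N}=\frac1{I_{\pm N}^2}\Big[\frac{g_2}{g_2^2-g_3^2}-\chi_0(\mathbf Q_{\pm N})\Big],\qquad B=-\frac{g_3}{I_NI_{-N}(g_2^2-g_3^2)},\tag{1}$$

where $I_{\pm N}$ are the nesting coefficients and $\chi_0$ is the bare susceptibility.

We work in the quantum limit approximation [10], which keeps only the gap at the Fermi level. Then $\chi_0(\mathbf Q_{\pm N})=\frac12N_0I_{\pm N}^2\ln(2\gamma E_0/\pi T)$, with $N_0=1/\pi v_F\ell$, $\gamma\simeq1.781$, and a cutoff $E_0$. We define $\Delta_0$ by $A_N=\frac12N_0\ln(\pi T/\gamma\Delta_0)$ and introduce the temperature-independent parameters

$$D=\frac{4(A_{-N}-A_N)}{N_0},\qquad\kappa=\frac{4|B|}{N_0},\qquad\frac D\kappa=\frac{g_2}{g_3}\,\frac{I_N^2-I_{-N}^2}{|I_NI_{-N}|}.\tag{2}$$

We assume that the waves are not degenerate and choose the sign of $N$ so that $D>0$.

In the Wannier-Stark basis [7], the wave $\mathbf Q_N$ acts as a unitary shift by $N$ rungs, and $\mathbf Q_{-N}$ acts as the inverse shift. The spectrum of a shift covers the unit circle uniformly. Let $a_\alpha=|\tilde\Delta_{N,\alpha}|$ and $b_\alpha=|\tilde\Delta_{-N,\alpha}|$. The squared gap in sector $\alpha$ is then $u=|a_\alpha+b_\alpha e^{i\theta}|^2$, with $\theta$ uniformly distributed. The phases of the potentials enter only the $B$ term, where we choose them optimally.

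Adding the quasiparticle free energy to the interaction energy gives the free energy per unit area, $N_0\mathcal F/4$, with

$$\mathcal F=\sum_\alpha\big[DY_\alpha-2\kappa a_\alpha b_{-\alpha}+\Phi(X_\alpha,Y_\alpha)\big],\qquad\Phi(X,Y)=\langle\varphi(u)\rangle .\tag{3}$$

Here $X=a^2$, $Y=b^2$, and $\langle\cdots\rangle$ is the average over $\theta$. The BCS function $\varphi$ is defined by $\varphi(0)=0$ and

$$\varphi'(u)=2\ln\frac{\pi T}{\gamma\Delta_0}+4\pi T\sum_{n\ge0}\Big[\frac1{\omega_n}-\frac1{\sqrt{\omega_n^2+u}}\Big],\qquad\omega_n=(2n+1)\pi T.\tag{4}$$

Note that $\varphi''>0$, $\varphi'''<0$ and $\varphi''''>0$. Truncating $\varphi$ at order $u^2$ gives the functional of Ref. [6].

At $T=0$ we have $\varphi'=\ln u$ in units where $\Delta_0=1$. The Fourier series of $\ln u$ then gives, as in Ref. [9],

$$\Phi(X,Y)=(X+Y)(\ln X-1)+2Y\qquad(X\ge Y).\tag{5}$$

Its symmetric extension to $X<Y$ is twice continuously differentiable for $X,Y>0$.

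A state is sinusoidal if $a_+=a_-$ and $b_+=b_-$. It is helicoidal if $a_-=b_+=0$ or $a_+=b_-=0$. We call any other state elliptical. Our main results concern the global minimizers of $\mathcal F$.

*(I) At every $T<T_c$, all minimizers are helicoidal if $D\le\sqrt2\,\kappa$, and all are sinusoidal if $D\ge2\kappa$. Neither constant can be improved.*

*(II) At $T=0$, no minimizer is elliptical. The ground state is helicoidal for $D<D_*(\kappa)$ and sinusoidal for $D>D_*(\kappa)$, with $D_*$ given by Eqs. (18) and (19). For every $\kappa>0$ we have $\eta_\infty<D_*/\kappa<2$, where $\eta_\infty\simeq1.4423$. These bounds are approached as $\kappa\to\infty$ and $\kappa\to0$, respectively.*

We first prove the bounds in (I) for $T>0$; the case $T=0$ follows from (II). The gap equations are

$$\Phi_X^{(\alpha)}a_\alpha=\kappa b_{-\alpha},\qquad\big(D+\Phi_Y^{(\alpha)}\big)b_\alpha=\kappa a_{-\alpha},\tag{6}$$

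where subscripts denote derivatives, evaluated in sector $\alpha$. In particular, $a_\alpha$ vanishes if and only if $b_{-\alpha}$ does. A nonzero minimizer is therefore helicoidal or has four nonzero amplitudes.

Let $m=\sum_\alpha(X_\alpha+Y_\alpha)$, and define $\mu,\nu,\epsilon$ by $X_\pm+Y_\pm=m(1\pm\mu)/2$ and $4a_\pm b_\pm=m(\nu\pm\epsilon)$. The squared gaps are

$$u_\pm=\tfrac m2(1+\xi_\pm),\qquad\xi_\pm=\pm\mu+(\nu\pm\epsilon)\cos\theta.\tag{7}$$

The complex numbers $\zeta_1=a_++b_++i(b_--a_-)$ and $\zeta_2=a_+-b_++i(a_-+b_-)$ satisfy

$$|\zeta_{1,2}|^2=m(1\pm\epsilon),\qquad\operatorname{Re}\zeta_{1,2}^2=m(\mu\pm\nu),\qquad\zeta_1\zeta_2=m(n_1+in_2),$$

where $mn_1=\sum_\alpha(X_\alpha-Y_\alpha)$ and $mn_2=2\sum_\alpha a_\alpha b_{-\alpha}$. Hence $\mathbf n=(n_1,n_2,\epsilon)$ is a unit vector. Writing $n_1+in_2=\sqrt{1-\epsilon^2}\,e^{i\Theta}$ and $\zeta_{1,2}^2=m(1\pm\epsilon)e^{i(\Theta\mp t)}$, we obtain

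$$\mu=\cos\Theta\cos t+\epsilon\sin\Theta\sin t,\qquad\nu=\epsilon\cos\Theta\cos t+\sin\Theta\sin t.\tag{8}$$

Now set $\mathbf n_\Theta=(\cos\Theta,\sin\Theta,0)$, $\tan\Theta_0=2\kappa/D$, and $\Gamma=\sqrt{D^2/4+\kappa^2}$. Let $d$ be the angle between $\mathbf n$ and $\mathbf n_{\Theta_0}$. Then

$$\mathcal F=m\,(D/2-\Gamma\cos d)+2\,\overline{f(\xi)},\qquad f(\xi)=\varphi\big(m(1+\xi)/2\big),\tag{9}$$

where the bar averages over $\theta$ and both sectors. Sinusoidal and helicoidal states with amplitude ratio $b/a=\tan(\Theta/2)$ both have $\mathbf n=\mathbf n_\Theta$. The former has $\xi=\sin\Theta\cos\theta$, and the latter has $\xi=\pm\cos\Theta$.

The proof rests on two facts. The first is that $\mu$ and $\nu$ cannot both be small when $d$ is small:

$$\begin{aligned}\mu^2+\nu^2\cot^2\Theta_0&\ge\cos^2(\Theta_0+d)&&\text{if }\Theta_0\ge\tfrac\pi4\text{ and }\Theta_0+d\le\tfrac\pi2,\\ \nu^2+\mu^2\tan^2\Theta_0&\ge\sin^2(\Theta_0-d)&&\text{if }\Theta_0\le\tfrac\pi4\text{ and }d\le\Theta_0.\end{aligned}\tag{10}$$

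To prove the first line, put $\lambda=\cot\Theta_0$. By Eq. (8), $(\mu,\lambda\nu)$ is the image of a unit vector under a $2\times2$ matrix. This matrix has determinant $\lambda n_1n_2$ and squared Frobenius norm $n_1^2+\epsilon^2+\lambda^2(n_2^2+\epsilon^2)$. Its smaller singular value is therefore $|s_+-s_-|/2$, where

$$s_\pm^2=(n_1\pm\lambda n_2)^2+(1+\lambda^2)\epsilon^2,\qquad s_\pm\ge0 .$$

We have $s_-\sin\Theta_0=\sin d$. The triangle inequality on the sphere gives $s_+\sin\Theta_0\ge\mathbf n\cdot\mathbf n_{\pi/2-\Theta_0}\ge\sin(2\Theta_0+d)$. Thus $(s_+-s_-)/2\ge\cos(\Theta_0+d)$, as claimed. The second line follows on exchanging $\mu\leftrightarrow\nu$, $n_1\leftrightarrow n_2$, and $\Theta_0\leftrightarrow\pi/2-\Theta_0$.

The second fact is that *every solution of the gap equations has*

$$\mu\epsilon\le0.\tag{11}$$

Its proof uses three monotonicity properties of $\Phi$ in the region $X\ge Y$:

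- (a) $\Phi_X$ and $\Phi_X+\Phi_Y$ increase with $Y$ at fixed $X$.
- (b) $\Phi_X+\Phi_Y$ increases with $X$ at fixed $XY$.
- (c) $\Phi_X$ increases with $Y$ at fixed $X+Y$.

Since $\varphi''=8T\sum_{n\ge0}\int_0^\infty dk\,(\omega_n^2+k^2+u)^{-2}$, the function $\varphi$ is a positive superposition of kernels $-\ln(c+u)$, up to an affine term. For one kernel, $\Phi=-\ln\Lambda$, where $\Lambda=(c+X+Y+R)/2>X$ and $R=\sqrt{(c+X+Y)^2-4XY}$. Differentiation gives

$$\begin{gathered}\Phi_Y-\Phi_X=\frac{X-Y}{\Lambda R},\qquad\Phi_X+\Phi_Y=-\frac1\Lambda-\frac c{\Lambda R},\\ \Phi_{XY}=\frac{2c}{R^3},\qquad\Phi_{XY}+\Phi_{YY}=\frac{(\Lambda-X)[(\Lambda-X)R+2c\Lambda]}{\Lambda^2R^3}.\end{gathered}\tag{12}$$

This proves (a) and (b), and shows that $\Phi_X\le\Phi_Y$ for $X\ge Y$.

For (c), we differentiate $\Phi_X=\langle\varphi'(u)(1+\sqrt{Y/X}\cos\theta)\rangle$ and integrate by parts in $\theta$:

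$$X(\Phi_{XY}-\Phi_{XX})=\langle u\varphi''(u)\,L\rangle,\qquad L=\frac{X+Y+(X-Y)\sqrt{X/Y}\cos\theta-2Y\cos^2\theta}{u}.\tag{13}$$

For $X>Y$, the numerator of $L$ is concave in $\cos\theta$, negative at $-1$ and positive at $+1$. It therefore changes sign once, at some $u=u_0$. Evaluating Eq. (13) at $T=0$, where $u\varphi''=1$, shows by Eq. (5) that $\langle L\rangle=Y/X$. At $T>0$ we use the standard Yosida-function identity

$$u\varphi''(u)=1-\int_0^\infty\frac{dE}{2T\cosh^2(\sqrt{E^2+u}/2T)},$$

whose right side increases with $u$. Hence $\langle u\varphi''L\rangle\ge u_0\varphi''(u_0)\,Y/X>0$, which proves (c).

Now suppose that $\epsilon>0$ and $\mu\ge0$. All amplitudes are then nonzero, and Eq. (6) gives

$$\Phi_X^{(+)}-\Phi_X^{(-)}=-\frac{\kappa m\epsilon}{2a_+a_-},\qquad\Phi_Y^{(+)}-\Phi_Y^{(-)}=-\frac{\kappa m\epsilon}{2b_+b_-}.$$

So both the sum and the minimum of the two derivatives are smaller in sector $+$. Relabel the amplitudes within each sector so that $X\ge Y$; the minimum is then $\Phi_X$. By assumption, $X_+Y_+>X_-Y_-$ and $X_++Y_+\ge X_-+Y_-$.

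If $X_+\ge X_-$, go from $(X_-,Y_-)$ to $(X_+,Y_+)$ by moving first at fixed $XY$ and then raising $Y$. By (b) and (a), the sum increases. If $X_+<X_-$, move first at fixed $X+Y$ and then raise $Y$. By (c) and (a), $\Phi_X$ increases. Either case is a contradiction. Exchanging the sectors completes the proof of Eq. (11).

Consider a minimizer with $D\le\sqrt2\,\kappa$, that is, $\cot^2\Theta_0\le\frac12$. We compare it with the helicoidal state that has the same $m$ and the angle $\Theta_h=\min(\Theta_0+d,\pi/2)$. The first term of Eq. (9) is no larger for this trial state. With $w=\cos\Theta_h$, Eqs. (7), (10) and (11) give

$$\overline\xi=0,\qquad\overline{\xi^2}=\mu^2+\tfrac12(\nu^2+\epsilon^2)\ge w^2,\qquad\overline{\xi^3}=3\mu\nu\epsilon\le0.\tag{14}$$

We now use the interpolation argument familiar from Gaussian quadrature. The cubic that matches $f$ and $f'$ at $\pm w$ (the Taylor cubic if $w=0$) has the form

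$$\tfrac12[f(w)+f(-w)]+c_1\xi+c_2(\xi^2-w^2)+c_3\xi^3.$$

Here $c_2>0$ because $f''>0$, and $c_3<0$ because $f'''<0$. Since $f''''>0$, the cubic lies strictly below $f$ except at $\pm w$. Averaging with Eq. (14) gives $\overline{f(\xi)}\ge\frac12[f(w)+f(-w)]$, which is the trial value.

For a minimizer, equality must hold, so $\xi$ takes only the values $\pm w$. Then $a_\alpha b_\alpha=0$ in both sectors, and the state is helicoidal.

Next consider a minimizer with $D\ge2\kappa$, that is, $\Theta_0\le\pi/4$. We compare it with the sinusoidal state that has the same $m$ and the angle $\Theta_s=\max(\Theta_0-d,0)$. Again the first term of Eq. (9) is no larger. For the second term,

$$\overline{f(\xi)}\ \ge\ \overline{f(\nu\cos\theta\pm\mu)}\ \ge\ \big\langle f(\sqrt{\mu^2+\nu^2}\cos\theta)\big\rangle\ \ge\ \langle f(\sin\Theta_s\cos\theta)\rangle.\tag{15}$$

All arguments are at least $-1$, because Eq. (11) and $u\ge0$ imply $|\mu|+\nu+|\epsilon|\le1$.

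For the first step of Eq. (15), note that $\overline{f(\xi)}$ is strictly convex in $\epsilon$. Its slope at $\epsilon=0$ is

$$\tfrac\nu2\big\langle\sin^2\theta\,[f''(\nu\cos\theta+\mu)-f''(\nu\cos\theta-\mu)]\big\rangle .$$

Since $f'''<0$, Eq. (11) shows that this slope times $\epsilon$ is nonnegative. For the second step, convexity lets us replace $\pm\mu$ by $\pm\mu\sin\theta$, after which we shift $\theta$. The third step follows from convexity and Eq. (10).

The trial state is thus also a minimizer, and equality in Eq. (15) forces $\epsilon=\mu=0$. The two sectors then carry the same pair of amplitudes, so either the state is sinusoidal or $n_1=0$. In the latter case $d\ge\pi/4$ and $\Theta_s=0$. The trial state would have $b_\alpha=0$ and $a_\alpha\neq0$, contradicting Eq. (6). This proves the bounds in (I).

We turn to $T=0$ and first exclude elliptical states. Take a minimizer with four nonzero amplitudes, and suppose that $a_\alpha\ge b_\alpha$ in both sectors. With $z_\alpha=D+1+\ln X_\alpha$, Eqs. (5) and (6) give $b_\alpha=\kappa a_{-\alpha}/z_\alpha$, so $z_\alpha>0$. Eliminating $b_\alpha$ leaves

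$$\mathcal F=\sum_\alpha\big[X_\alpha(\ln X_\alpha-1)-\kappa^2X_{-\alpha}/z_\alpha\big].\tag{16}$$

Let $r_\alpha=b_\alpha/a_\alpha$. Stationarity reads $\ln X_\alpha-\kappa^2/z_{-\alpha}+r_\alpha^2=0$. The Hessian in the variables $z_\alpha$ has diagonal entries $X_\alpha[1-r_\alpha^2(1+2/z_\alpha)]$ and off-diagonal entry $Y_++Y_-$.

Suppose that $z_+-z_-=2p>0$. Put $j=\ln(z_+/z_-)$, $k=2p+j$, and $\tau=\kappa^2/z_+z_-$. Then $r_\pm^2=\tau e^{\mp k}$ and $2/z_\pm=\pm(1-e^{\mp j})/p$. The difference of the two stationarity conditions gives $1/\tau=1+\sinh k/p$. On the vector $\delta z_\alpha=\alpha/a_\alpha$, the Hessian equals $2\tau/p$ times

$$\begin{aligned}&p(1-\cosh k)+2\sinh k-\sinh(k+j)-2p\cosh(p+j)\\&\qquad\le\sinh2p-p-p\cosh2p=2\cosh p\,(\sinh p-p\cosh p)<0,\end{aligned}$$

where we used $2\sinh k-\sinh(k+j)\le\sinh(k-j)$. Such a point is not a minimum. Hence $z_+=z_-$, and the state is sinusoidal.

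Suppose instead that $a_+\ge b_+$ and $b_-\ge a_-$. Then $\mathcal F$ is the energy of the helicoidal state $(a_+,b_-)$ plus the quadratic form

$$(D+1+\ln X_+)\,b_+^2+(1+\ln Y_-)\,a_-^2-2\kappa a_-b_+.\tag{17}$$

At a stationary point this form vanishes. We can therefore scale up $a_-$ and $b_+$ at constant $\mathcal F$ until $a=b$ in one sector. This gives a minimizer with $a_\alpha\ge b_\alpha$ in both sectors or $b_\alpha\ge a_\alpha$ in both.

Whenever $b_\alpha\ge a_\alpha$ in both sectors, exchanging $a$ and $b$ lowers $\mathcal F$ unless $a_\alpha=b_\alpha$. All remaining cases thus lead to a sinusoidal minimizer with $a=b$, for which Eq. (6) requires $D=0$. No minimizer is elliptical.

For the two surviving states, with amplitude ratios $r$ and $\rho$ in $(0,1)$, Eqs. (5) and (6) give

$$\begin{aligned}D&=(1-r^2)(\kappa/r-1),&\mathcal F_s&=-2(1+r^2)\,e^{\kappa r-r^2},\\D&=\kappa(1/\rho-\rho)-2\ln\rho,&\mathcal F_h&=-(1+\rho^2)\,e^{\kappa\rho}.\end{aligned}\tag{18}$$

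Both expressions for $D$ decrease where they are positive, and the second exceeds the first at equal arguments. The roots are therefore unique, with $\rho>r$. Since $d\mathcal F/dD=Y_++Y_-$,

$$\frac d{dD}\ln\frac{\mathcal F_h}{\mathcal F_s}=\frac{r^2}{1+r^2}-\frac{\rho^2}{1+\rho^2}<0 .$$

The energies cross at most once, with different slopes. The crossing $D_*$ is fixed by

$$2(1+r^2)\,e^{\kappa r-r^2}=(1+\rho^2)\,e^{\kappa\rho}.\tag{19}$$

To locate it, we minimize Eq. (9) over $m$ at a fixed angle $\Theta$:

$$\mathcal F=-\Delta_c^2\exp\big\{-U(\Theta)-\Gamma[1-\cos(\Theta-\Theta_0)]\big\}.\tag{20}$$

Here $\Delta_c^2=e^{\Gamma-D/2}$. The condition $\varphi'(0)+D/2-\Gamma=0$ at $T_c$ shows that $\Delta_c=\pi T_c/\gamma$. With $s=\sin^2(\Theta/2)$, the function $U$ for the two states is

$$U_s=-\ln2+\ln(1-s)+2s,\qquad U_h=s\ln s+(1-s)\ln(1-s).$$

On $[0,\pi/2]$, $U_s$ increases from $-\ln2$ and $U_h$ decreases to $-\ln2$. They cross at $\Theta_*\simeq54.20^\circ$, and we define $\eta_\infty=2\cot\Theta_*\simeq1.4423$.

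At $D=\eta_\infty\kappa$ we have $\Theta_0=\Theta_*$. By Eq. (18), the best sinusoidal state has an angle $\Theta_*-\delta$ with $0<\delta<\Theta_*$. We compare it with the helicoidal state at the angle $\min(\Theta_*+\delta,\pi/2)$. If this angle is $\pi/2$, the helicoidal state is lower because $U_h=-\ln2$. Otherwise we use

$$U_s''=\cos\Theta-\frac1{1+\cos\Theta}\le\tfrac12,\qquad U_h''=1+\cos\Theta\,\ln\tan\tfrac\Theta2>0.6\quad(\Theta_*\le\Theta\le\tfrac\pi2).$$

The difference $U_s(\Theta_*-\delta)-U_h(\Theta_*+\delta)$ is thus concave in $\delta$. It vanishes at $\delta=0$ and is positive at $\delta=\pi/2-\Theta_*$, so it is positive in between. The helicoidal state is again lower.

At $D=2\kappa$ we have $\Theta_0=\pi/4$. The helicoidal state at $\Theta<\pi/2$ and the sinusoidal state at $\pi/2-\Theta$ have the same $d$. The latter has $\xi=\cos\Theta\cos\theta$ in place of $\pm\cos\Theta$, so it is strictly lower by convexity.

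Hence $\eta_\infty\kappa<D_*<2\kappa$. As $\kappa\to\infty$, both optimal angles in Eq. (20) tend to $\Theta_0$, so $D_*/\kappa\to\eta_\infty$.

It remains to show that the constants are optimal. For $D>\sqrt2\,\kappa$, the state is sinusoidal just below $T_c$ [6]. For the other constant, note that Eq. (6) forces $a_-=b_+=0$ whenever

$$\big(D+\Phi_Y^{(+)}\big)\,\Phi_X^{(-)}>\kappa^2.\tag{21}$$

Fix any $T$ with $0\le T<\gamma\Delta_0/\pi$, and let $\kappa\to0$ at fixed $D/\kappa<2$. At $D=\kappa=0$, convexity of $\varphi$ gives a uniform gap $\Delta$ in each sector, carried by either wave. To first order, the energies of these degenerate states shift by $0$ (wave $N$ in both sectors), $(D-2\kappa)\Delta^2$ (different waves), and $2D\Delta^2$ (wave $-N$ in both).

The minimizers therefore approach the helicoidal state. There both factors in Eq. (21) tend to $\Delta^2\varphi''(\Delta^2)>0$, so the minimizers are exactly helicoidal for small $\kappa$. *For weak umklapp scattering, the threshold at every fixed temperature in this range is $D/\kappa=2$, not $\sqrt2$.* This completes the proofs of (I) and (II).

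For any $\kappa$ and $D<D_*$, the form (17) is positive definite at the helicoidal ground state, since a null direction would give elliptical minimizers. Equation (21) therefore holds there and persists at small $T>0$. *For $\sqrt2\,\kappa<D<D_*(\kappa)$, the waves appear sinusoidal at $T_c$ and become helicoidal on cooling.*

The Hall conductivity of a gapped sector is given by the winding number of its gap function [3]. It equals $-Ne^2/h$ if $a_\alpha>b_\alpha$ and $+Ne^2/h$ if $a_\alpha<b_\alpha$. The ground state of phase $N$ thus has

$$\sigma_{xy}=-2Ne^2/h\quad(D>D_*),\qquad\sigma_{xy}=0\quad(D<D_*).\tag{22}$$

The couplings $g_3/g_2=0.03$ and $0.06$ of Ref. [6] correspond to $\kappa\approx1$ and $2$ in the phase $N=-2$, if we take $|I_2I_{-2}|\approx0.34$, the maximum of the squared Bessel function $J_1^2$. Equations (18) and (19) give $D_*/\kappa\simeq1.64$ and $1.56$ for these two values, with $(r,\rho)\simeq(0.348,0.667)$ and $(0.418,0.603)$. The sinusoidal ground state is thus lost at an amplitude ratio well below the value of about $0.5$ used in Ref. [9]. Near the pressure at which a negative phase turns helicoidal, its Hall plateau should disappear on cooling instead of sharpening.

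Equation (20) also relates the competition between phases at $T=0$ to their transition temperatures. Choosing $\Theta=\Theta_0$ gives one bound on the condensation energy $E_c$, and $U\ge-\ln2$ gives the other:

$$0.833<\tfrac12e^{-U_s(\Theta_*)}\le\frac{E_c}{N_0\Delta_c^2/2}\le1.\tag{23}$$

A negative phase whose $T_c$ exceeds that of its competitors by 10% therefore has the lowest energy among them. It shows a negative plateau if, in addition, $D>D_*$.

The magnetoelectric effect of Ref. [6], like that of Gor'kov and Sokol [11], is kinetic and relies on carriers above the gap. The helicoidal ground state has another one, because its two sectors have opposite Hall conductivities, as in a quantum spin Hall insulator [12]. Let $\delta n_{\pm,\sigma}$ be the change in the density of electrons with spin $\sigma$ near $\pm k_F$. The currents carried along the chains by the two sectors are

$$j_+=ev_F(\delta n_{+,\uparrow}-\delta n_{-,\downarrow}),\qquad j_-=ev_F(\delta n_{+,\downarrow}-\delta n_{-,\uparrow}).$$

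The induced spin magnetization is therefore $M_z=g\mu_B(j_+-j_-)/2ev_F$, where $g$ is the gyromagnetic factor.

Now apply a field $E_y$ across the chains. As in the derivation of the QHE, we assume that the condensate is at rest. For a helicoid this requires weak pinning or damping that does not conserve spin. Then $j_+=-j_-=\mp(Ne^2/h)E_y$, and

$$M_z=\mp N\,\frac{g\mu_Be}{hv_F}\,E_y\tag{24}$$

per layer. The sign distinguishes the two helicoidal domains. This response involves no net current and does not depend on the gaps or on $g_3$. It vanishes in the sinusoidal state, where $j_+=j_-$.

In conclusion, we have found the exact mean-field ground state of two umklapp-coupled FISDWs, and their polarization at all temperatures outside the window $\sqrt2<D/\kappa<2$. The helicoidal ground state always occupies a larger region than the Landau criterion predicts. In it, the integer $N$ appears in a magnetoelectric coefficient instead of the Hall conductivity. These results hold in the quantum limit approximation, for the four order parameters of a pair $\mathbf Q_{\pm N}$; further harmonics are not included. Inside the window, we have not located the boundary at intermediate temperatures for general $\kappa$, nor excluded elliptical states there.

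---

[1] L. P. Gor'kov and A. G. Lebed', J. Phys. (Paris) Lett. **45**, L433 (1984); M. Héritier, G. Montambaux, and P. Lederer, *ibid.* **45**, L943 (1984).

[2] D. Poilblanc *et al.*, Phys. Rev. Lett. **58**, 270 (1987).

[3] V. M. Yakovenko, Phys. Rev. B **43**, 11353 (1991); for coexisting order parameters, see also cond-mat/0605750, Sec. 1.6.

[4] M. Ribault, Mol. Cryst. Liq. Cryst. **119**, 91 (1985); J. R. Cooper *et al.*, Phys. Rev. Lett. **63**, 1984 (1989); L. Balicas *et al.*, *ibid.* **75**, 2000 (1995).

[5] D. Zanchi and G. Montambaux, Phys. Rev. Lett. **77**, 366 (1996).

[6] N. Dupuis and V. M. Yakovenko, Phys. Rev. Lett. **80**, 3618 (1998), cond-mat/9712216.

[7] N. Dupuis and V. M. Yakovenko, Phys. Rev. B **58**, 8773 (1998), cond-mat/9803080.

[8] A. G. Lebed', JETP Lett. **51**, 663 (1990).

[9] N. Dupuis and V. M. Yakovenko, Europhys. Lett. **45**, 361 (1999), cond-mat/9806311.

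[10] N. Dupuis and V. M. Yakovenko, Phys. Rev. B **61**, 12888 (2000), cond-mat/9910052.

[11] L. P. Gor'kov and A. V. Sokol, JETP Lett. **45**, 299 (1987).

[12] C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 226801 (2005).
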